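\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\bg}{\mathbf g}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Anomalies and multipartite entanglement\\ beyond one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a state of a 2d lattice system which is strongly symmetric under a finite group $G$ with a non-trivial anomaly in $H^4(G,U(1))$ is not a mixture of four-party product states, and cannot be obtained from such a mixture by a local channel. This is the two-dimensional case of a conjecture of Lessa, Cheng and Wang. In every dimension $d$ we prove the corresponding $(d+2)$-party statement for a class of anomalies that includes all those detected by framed manifolds.
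\end{abstract}

\section{Introduction}

A symmetry of a lattice system can preserve locality without being a product of on-site operators. The basic examples occur on the boundaries of symmetry protected phases \cite{CGLW}. For a finite group $G$ in $d$ space dimensions they carry an anomaly in $H^{d+2}(G,U(1))$, which appears when the symmetry is restricted to a part of the system \cite{EN}. The anomaly is defined without a Hamiltonian, so it should constrain every symmetric state, pure or mixed.

Lessa, Cheng and Wang \cite{LCW} proposed a precise form of this constraint. Divide a $d$-sphere into $d+2$ large regions, arranged like the faces of a simplex. They conjectured that a strongly symmetric state of an anomalous symmetry is never a mixture of states that factorize over these regions, and that it cannot be prepared from such a mixture by a local channel of finite depth. They proved this for $d\le1$ and gave plausibility arguments for $d>1$.

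Since then anomalies of lattice symmetries have been studied in two dimensions \cite{KX,KS} and in general \cite{CGT}, and related to the entanglement of symmetric states \cite{KLXHC,LSLHW}. For ordinary symmetries in $d>1$, the general results known to us exclude invertible states, or states prepared from a product over single sites. The conjecture asks for more, since the state inside each region is arbitrary. It may be topologically ordered or have volume law entanglement, and every region touches every other one.

In this paper we prove the conjecture for $d=2$, for all finite groups and all anomalies. For general $d$ we prove it whenever the anomaly is non-trivial on a certain subgroup $M_d(G)\subset H_{d+2}(G,\ZZ)$, which contains the classes of all stably framed manifolds. In $d=3$ this covers all anomalies of $\ZZ_2$ and of groups of odd order. The channel may have a range proportional to the size of the regions. For the boundary symmetries of \cite{CGLW} we also prove the first half of the conjecture, the one without a channel, for all $d$ and all anomalies. We do not settle the full statement for the remaining anomalies in $d\ge3$.

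The method comes from Sopenko's construction of the index of 2d SPT states \cite{S}, which builds on \cite{EN}. There the symmetry is cut along a boundary, the relations between the pieces are cut again, and each piece is corrected near its cut so that it preserves the state. If this can be done for an anomalous symmetry, the anomaly is a scalar that fixes a vector, so it is trivial. The corrections in \cite{S} rely on short-range entanglement, and we need a substitute. We take many copies of the system. A permutation of the copies can be restricted to any region and still preserves a factorized state. The Barratt--Priddy--Quillen theorem shows that these restrictions already detect many anomalies. For the others in $d=2$ one more cut is needed, and we construct the correction at its endpoints by extracting a tensor root.

Permutations of copies restricted to regions have been used to define invariants of gapped states, for example in \cite{S2,SLV}. Phases built from patch operators on a simplex appear in \cite{KLXHC}. On the algebraic side we borrow the cube groups of Host and Kra \cite{HK}, and the relation between homotopy groups and intersections of normal subgroups \cite{Wu,CL}.

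Section \ref{sec:prelim} fixes the setting and collects the algebra and topology that we need. Section \ref{sec:main} defines the anomaly, proves the theorem and treats the models of \cite{CGLW}. The lemma on endpoint corrections is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and states}

A system is a finite metric space $\Lambda$ of sites with a finite dimensional Hilbert space at each site. We write $Y^{+r}$ for the closed $r$-neighborhood of $Y\subset\Lambda$. A unitary $W$ has {\it range} $r$ if conjugation by $W^{\pm1}$ takes operators supported in any $Y$ to operators supported in $Y^{+r}$. A {\it channel of range $r$} adds an ancilla in a pure state at each site, applies a unitary of range $r$, and discards the ancillas.

Fix $d\ge1$ and put $I=\{0,\dots,d+1\}$. A partition $\Lambda=\bigsqcup_{i\in I}A_i$ has {\it width} $L$ if no site is at distance less than $L$ from all the $A_i$. The main example is a sphere divided like the boundary of a $(d+1)$-simplex, where $L$ is proportional to the radius. A {\it product vector} is a unit vector $\psi=\bigotimes_{i\in I}\psi_i$, where $\psi_i$ is an arbitrary vector on $A_i$. A state is {\it separable} if it is a mixture of product vectors.

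Let $U$ be a unitary representation of a finite group $G$ on the Hilbert space of the system. For a character $\lambda:G\to U(1)$, let $\Pi_\lambda$ be the projector onto the vectors on which $U(g)=\lambda(g)$ for all $g$. A state $\rho$ is {\it strongly symmetric} if $U(g)\rho=\lambda(g)\rho$ for some $\lambda$, that is, if $\tr(\Pi_\lambda\rho)=1$.

\subsection{Unitaries localized near regions}\label{ssec:seq}

Unitaries of a given range do not form a group. We therefore work with a sequence of partitioned systems whose widths $L$ tend to infinity, and omit the index of the sequence. No bound on the on-site dimensions is imposed.

Let $\Gamma$ be the group of sequences of unitaries of uniformly bounded range, where two sequences are identified if they eventually agree. An element of $\Gamma$ may act on $n$ copies of the system placed on the same sites, with $n$ constant along the sequence. We identify $W$ with $W\otimes1$ on $n+1$ copies.

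Let $R_i\subset\Gamma$ consist of the elements supported in $A_i^{+R}$ for some constant $R$. This is a normal subgroup. For $S\subset I$ put $R_S=\bigcap_{i\in S}R_i$, with $R_\emptyset=\Gamma$. Since $L\to\infty$, the group $\CZ:=R_I$ consists of the sequences of scalars. Moreover,
\begin{equation}\label{eq:comm}
[R_S,R_T]\subset R_{S\cup T},\qquad [R_S,R_T]=1\quad\text{if }S\cup T=I,
\end{equation}
because in the second case the supports are eventually disjoint.

The sets $N_j=\bigcap_{i\ne j}A_i^{+R}$ are called {\it junctions}. Different junctions are at distance at least $L-R$. We may assume that their diameters are bounded for each $R$. Indeed, replace the metric by the pseudometric
\[
\max_i\big|\min(L,\dist(x,A_i))-\min(L,\dist(y,A_i))\big|.
\]
This does not increase ranges, leaves $A_i^{+R}$ unchanged for $R<L$, and gives $N_j$ diameter at most $R$. Thus any sequence of unitaries on $N_j$ belongs to $R_{I\setminus j}$.

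Statements about sequences give statements about single systems. Suppose that an identity between fixed words holds for all sequences of data of range $1$. Then it holds for every system with data of range $r$, once $L/r$ exceeds a constant. Otherwise the exceptions, with their metrics rescaled, would form a sequence violating it.

\subsection{Local cubes}

A {\it cube} is a function $\Phi$ from the subsets of $I$ to $\Gamma$. It is {\it independent of $i$} if $\Phi(S\cup i)=\Phi(S)$ for all $S$. It is {\it local} if, for each $i$, it is independent of $i$ modulo $R_i$. Local cubes form a group under pointwise multiplication.

Fix a total order on the subsets of $I$ that refines inclusion. The equations
\begin{equation}\label{eq:coef}
\Phi(S)=\prod_{T\subset S}\Phi_T,
\end{equation}
with the factors in increasing order, determine elements $\Phi_T$ recursively. We put $\Delta\Phi:=\Phi_I$.

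\begin{lemma}\label{lma:cube}
The map $\Delta$ is a homomorphism from local cubes to $\CZ$. It is trivial on cubes independent of some $i$. If $\Phi$ has scalar values, then $\Delta\Phi=\prod_S\Phi(S)^{(-1)^{|I\setminus S|}}$.
\end{lemma}

\begin{proof}
If $\Phi$ is independent of $i$, uniqueness in (\ref{eq:coef}) gives $\Phi_T=1$ whenever $i\in T$. Applying this in $\Gamma/R_i$, we find $\Phi_T\in R_T$ for a local cube. The formula for scalar cubes is M\"obius inversion.

For $x\in R_T$, let $x^{(T)}$ be the cube equal to $x$ on the sets containing $T$ and to $1$ elsewhere. Then (\ref{eq:coef}) says that $\Phi=\prod_T\Phi_T^{(T)}$. To bring a product $\Phi\Phi'$ to this form, move the factors with the earliest $T$ to the left, merge them, and repeat with the next $T$. Moving a factor of type $T$ past one of a later type $T'$ creates a commutator of type $T\cup T'$, which is also later than $T$. So the process ends. By (\ref{eq:comm}) it never creates a non-trivial factor of type $I$. Hence $(\Phi\Phi')_I=\Phi_I\Phi'_I$.
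\end{proof}

\subsection{Simplicial groups}

Let $\sE$ be a simplicial group with faces $\p_i$ and degeneracies $s_i$ \cite{May}. A {\it cycle} is an element whose faces are all trivial. A {\it filler} of a cycle $z$ is an element $y$ with $\p_0y=z$ and all other faces trivial. The group $\pi_q\sE=\pi_{q+1}B\sE$ consists of the cycles in $\sE_q$ modulo those that have fillers. Freely adjoining a filler of $z\in\sE_q$ attaches a $(q+2)$-cell to $B\sE$ along $[z]$.

We call a homomorphism $f:\sE_{d+1}\to\Gamma$ {\it admissible} if, for each $i\in I$, its reduction modulo $R_i$ factors through $\p_i$. Such an $f$ takes cycles to scalars. For $S\subset I$ define a non-decreasing map $\theta_S:I\to\{0,\dots,d+2\}$ by
\[
\theta_S(i)=i+1\ \text{ for }i\in S,\qquad \theta_S(i)=i\ \text{ for }i\notin S.
\]

\begin{lemma}\label{lma:chi}
If $f$ is admissible, then
\[
\chi_f(y):=\Delta\big(S\mapsto f(\theta_S^*y)\big)
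\]
is a homomorphism $\sE_{d+2}\to\CZ$ which is trivial on degenerate elements. If $y$ is a filler of $z$, then $\chi_f(y)=f(z)$.
\end{lemma}

\begin{proof}
The maps $\theta_S$ and $\theta_{S\cup i}$ differ only at $i$, so $\p_i\theta_S^*y=\p_i\theta_{S\cup i}^*y$. Thus the cube is local and Lemma \ref{lma:cube} applies. If $y=s_iy'$, the cube is independent of $i$. If $y$ is a filler, then $\theta_S^*y=1$ unless the image of $\theta_S$ contains $1,\dots,d+2$. This happens only for $S=I$, and $\theta_I^*y=\p_0y$.
\end{proof}

For a group $P$, we regard $BP$ as the simplicial set of tuples $(k_0,\dots,k_q)$ modulo simultaneous left multiplication. Let $\sC_q$ be the group generated by $P$ and by symbols $\langle k_0,\dots,k_q\rangle$, subject to
\[
\langle kk_0,\dots,kk_q\rangle=k\,\langle k_0,\dots,k_q\rangle,\qquad\langle1,\dots,1\rangle=1.
\]
Faces and degeneracies fix $P$ and omit or repeat entries of the symbols. For a non-empty simplicial subset $Y\subset BP$, let $\sC(Y)\subset\sC$ be generated by $P$ and the symbols of the simplices of $Y$. Let $y\mapsto\bar y$ be the homomorphism $\sC\to\ZZ[BP]/\ZZ[Y]$ that kills $P$ and sends each symbol to its simplex.

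\begin{lemma}\label{lma:C}
There is an equivalence $B\sC(Y)\simeq BP/Y$, natural in $Y$. In particular $\sC$ is contractible. If $y\in\sC_q$ is a filler of a cycle $z\in\sC(Y)_{q-1}$, then $\bar y$ represents, up to sign, the Hurewicz image $h[z]\in H_q(BP,Y)$.
\end{lemma}

\begin{proof}
Let $\tilde Y_q$ be the free $P$-set of tuples over $Y_q$. Consider the groupoid with objects $0$ and $1$, generated by $P$ at the object $1$ and by arrows $e_w:0\to1$ for $w\in\tilde Y_q$, with $e_{kw}=ke_w$. Its group at $1$ is $\sC(Y)_q$, via $\langle w\rangle=e_we_{(1,\dots,1)}^{-1}$. The arrows $e_w$ give a natural map from the mapping cone of $(\tilde Y_q)_{hP}\to BP$ to the classifying space of this groupoid. It is an equivalence, since both sides are obtained from $BP$ by joining it to a point with one edge for each element of $Y_q$. Realizing in $q$, we get $B\sC(Y)\simeq BP\cup\mathrm{Cone}(Y)$.

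The pair $(B\sC,B\sC(Y))$ is therefore $(\mathrm{Cone}(BP),BP\cup\mathrm{Cone}(Y))$, with quotient $\Sigma(BP/Y)$. In each simplicial degree the quotient is a wedge of circles indexed by the simplices outside $Y$, and $y\mapsto\bar y$ induces the abelianization map on this wedge. So the induced map $\pi_{q+1}(B\sC,B\sC(Y))\to H_q(BP,Y)$ is the relative Hurewicz map followed by desuspension. The last claim follows because Hurewicz maps commute with boundary maps.
\end{proof}

\subsection{Wreath products and stable classes}

All homology groups have integer coefficients. A class in $H_{d+2}(G)$ is {\it framed} if it lies in the image of $\pi^s_{d+2}(BG)$, that is, if it is represented by a closed stably framed manifold with a $G$-bundle. Let $\CE\langle d\rangle$ be the $(d-1)$-connected cover of the spectrum $\Sigma^\infty BG$, and put
\[
M_d(G):=\mathrm{image}\big(H_{d+2}(\CE\langle d\rangle)\to H_{d+2}(G)\big).
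\]
This subgroup contains all framed classes.

\begin{lemma}\label{lma:M}
We have $M_2(G)=H_4(G)$. If every prime $p$ dividing $|G|$ satisfies $2p\ge d+3$, then every class in $H_{d+2}(G)$ is framed. The latter always holds for $d=1$.
\end{lemma}

\begin{proof}
There is a cofiber sequence $\CE\langle2\rangle\to\Sigma^\infty BG\to\Sigma HG^{\rm ab}$. Write $G^{\rm ab}$ as a sum of cyclic groups $\ZZ_n$. Each component of the second map factors through $\Sigma^\infty B\ZZ_n$, and $H_4(\ZZ_n)=0$. So the first map is onto in $H_4$.

For the second claim, localize at $p$ and use the Atiyah--Hirzebruch spectral sequence for $\pi^s_*(BG)$. The stable stems vanish in degrees strictly between $0$ and $2p-3$. Hence no differential leaves $H_q(G)$ for $q<2p-1$. For $q=2p-1$ the only possible one is dual to the Steenrod operation $P^1$ (or $Sq^2$ if $p=2$) on $H^1(G,\ZZ_p)$, which vanishes for degree reasons.
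\end{proof}

Let $K=\bigcup_nG\wr S_n$. We write its elements as $k=(g,\sigma)$, where $g=(g^a)_{a\ge1}$. Let $P=[K,K]$, and let $\Alt\subset P$ be the group of even permutations. On normalized chains of positive degree put
\begin{equation}\label{eq:tau}
\tau(k_0,\dots,k_q)=\sum_a(g_0^a,\dots,g_q^a).
\end{equation}
For $G\wr S_n$ this is the transfer to the standard $n$-fold covering, followed by the projection to $BG$.

We use the Barratt--Priddy--Quillen--Segal theorem \cite{BP,Segal} in the following form. The group $P$ is perfect, and the plus construction $BK^+$ is the base component $Q$ of $\Omega^\infty\Sigma^\infty(BG_+)$. Under this identification, $\tau$ is the map on homology induced by the counit $\Sigma^\infty Q\to\Sigma^\infty(BG_+)$ \cite{KP}. It follows that $BP^+$ is the universal cover of $Q$.

Put $X=BP/B\Alt$. Since $\tau$ kills the chains of $B\Alt$, it defines a map $H_{d+2}(X)\to H_{d+2}(G)$.

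\begin{lemma}\label{lma:X}
The space $X$ is simply connected, and every framed class in $H_{d+2}(G)$ is the image under $\tau$ of a spherical class of $X$. If $d\ge2$, every class in $M_d(G)$ is the image of a class that becomes spherical after finitely many $(d+1)$-cells are attached to $X$ along torsion elements of $\pi_dX$.
\end{lemma}

\begin{proof}
The group $\pi_1X$ is the quotient of $P$ by the normal closure of $\Alt$. It is generated by elements $(g,1)$. Any two of these commute once one of them is conjugated by a suitable even permutation. So $\pi_1X$ is abelian and perfect, hence trivial. Consequently $BP\to X$ factors through $BP^+$. The claim about framed classes follows from $\pi_{d+2}BP^+=\pi^s_{d+2}(BG_+)$.

Let $d\ge2$ and $Z=\Omega^\infty\CE\langle d\rangle$. This space is $(d-1)$-connected, so its map to $Q$ lifts to $BP^+$ and gives a map to $X$. By the homology suspension theorem, $H_{d+2}(Z)\to H_{d+2}(\CE\langle d\rangle)$ is onto, since $d+2\le2d$. The group $\pi_dZ=\pi_d^s(BG)$ is finite. Attach $(d+1)$-cells to $Z$ along all its elements. The resulting space is $d$-connected, so all its homology classes of degree $d+2$ are spherical by the Hurewicz theorem. Now attach the corresponding cells to $X$.
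\end{proof}

\section{The anomaly and separable states}\label{sec:main}

\subsection{Definition}

Let $U$ be a unitary representation of $G$ on a partitioned system. A {\it domain wall family of range $r$} for $U$ assigns a unitary $D(\bg)$ of range $r$ to each $\bg=(g_0,\dots,g_{d+1})\in G^I$, so that
\begin{itemize}
\item[(D1)] $D(1,\dots,1)=1$ and $D(gg_0,\dots,gg_{d+1})=U(g)D(g_0,\dots,g_{d+1})$;
\item[(D2)] if $\bg$ and $\bg'$ differ only in the entry $i$, then $D(\bg)^{-1}D(\bg')$ is supported in $A_i^{+r}$.
\end{itemize}
Thus $D(\bg)$ acts as $U(g_i)$ deep inside $A_i$, and its action near a wall or a junction depends only on the labels of the regions that meet there. We define the {\it anomaly} by
\begin{equation}\label{eq:omega}
\omega(g_0,\dots,g_{d+2}):=\Delta\big(S\mapsto D(g_{\theta_S(0)},\dots,g_{\theta_S(d+1)})\big).
\end{equation}
The cube is local by (D2). By Section \ref{ssec:seq}, $\omega$ is a $U(1)$-valued function for any single system with $L/r$ large enough, and the next statement is meant in this sense.

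\begin{prop}\label{prop:basic}
The function $\omega$ is a normalized homogeneous cocycle. It is multiplicative under tensor products of families. It does not change if we add ancillas, conjugate $U$ and $D$ by a unitary of range $r$, or multiply $U(g)$ by a character $\lambda(g)$ and $D(\bg)$ by $\lambda(g_0)$.
\end{prop}

\begin{proof}
By (D1), left multiplication of all arguments by $g$ multiplies the cube by a constant cube. If $g_i=g_{i+1}$, the cube is independent of $i$. So $\omega$ is homogeneous and normalized.

Consider more generally the cube defined by an arbitrary pair of labels for each region. Fix the pairs for all regions but one, and write $\Phi_{ab}$ for the cube with the pair $(a,b)$ in that region. Then $\Phi_{ac}=\Phi_{ab}\Phi_{bb}^{-1}\Phi_{bc}$, so $\Delta\Phi_{ac}=\Delta\Phi_{ab}\,\Delta\Phi_{bc}$. Hence $\Delta$ defines a homomorphism on $J^{\otimes(d+2)}$, where $J\subset\ZZ[G]$ is the augmentation ideal. The function $\omega$ is its composition with
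\begin{equation}\label{eq:e}
e(g_0,\dots,g_{d+2})=(g_1-g_0)\otimes\dots\otimes(g_{d+2}-g_{d+1}).
\end{equation}
This is a cup power of the $J$-valued cocycle $(g_0,g_1)\mapsto g_1-g_0$, so it is a cocycle. The other claims follow directly from Lemma \ref{lma:cube}.
\end{proof}

\begin{remark}
A domain wall family collects the successive restrictions of \cite{EN} in one object. In general their existence is obstructed by quantum cellular automata of lower dimension \cite{CGT}. We take the existence of $D$ as the meaning of the hypothesis that the anomaly is described by group cohomology, and (\ref{eq:omega}) as the definition of its class. Section \ref{ssec:example} shows that this gives the usual class for the boundary symmetries of \cite{CGLW}. By Proposition \ref{prop:basic}, the same holds after stacking them with on-site symmetries and conjugating by any unitary of small range. We have not compared (\ref{eq:omega}) term by term with the formulas of \cite{KX,KS}.
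\end{remark}

\subsection{Non-separability}

We regard $[\omega]$ as a character of $H_{d+2}(G)$.

\begin{theorem}\label{thm}
For every finite group $G$ and every $d\ge1$ there are constants $C,\varepsilon>0$ with the following property. Let $U$ have a domain wall family of range $r$, with anomaly $\omega$, for a partition of width $L\ge Cr$. Let $\rho$ be obtained from a separable state by a channel of range $r$.
\begin{itemize}
\item[(a)] If $[\omega]$ is non-trivial on a framed class, then $\tr(\Pi_\lambda\rho)\le1-\varepsilon$ for every character $\lambda$.
\item[(b)] If $[\omega]$ is non-trivial on $M_d(G)$, then $\rho$ is not strongly symmetric.
\end{itemize}
\end{theorem}

Lemma \ref{lma:M} gives the following consequence.

\begin{corollary}
For $d=2$ the conclusion of (b) holds for every non-trivial $[\omega]\in H^4(G,U(1))$. For any $d$ it holds for every non-trivial anomaly if all primes $p$ dividing $|G|$ satisfy $2p\ge d+3$.
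\end{corollary}

We first make a reduction. Add the ancillas of the channel to the system, conjugate $U\otimes1$ and $D\otimes1$ by the unitary of the channel, and twist by $\lambda^{-1}$. The range becomes at most $3r$, and $\omega$ does not change. It is therefore enough to treat the trivial channel and $\lambda=1$. By convexity we may assume that $\rho$ is given by a product vector $\psi$. From now on we work with sequences, as in Section \ref{ssec:seq}.

Let $\pi_i(\sigma)$ permute the copies of the system in the region $A_i$ only. It is a product of on-site operators, and
\begin{equation}\label{eq:perm}
\pi_i(\sigma)\,\psi^{\otimes n}=\psi^{\otimes n},\qquad\sigma\in S_n.
\end{equation}
This is the only property of product vectors that the proof uses.

The group $K$ acts on the copies by $U^K(g,\sigma)=\bigotimes_aU(g^a)\cdot\prod_i\pi_i(\sigma)$. For $k_i=(g_i,\sigma_i)$ put
\[
D^K(k_0,\dots,k_{d+1})=\bigotimes_aD(g_0^a,\dots,g_{d+1}^a)\cdot\prod_{i\in I}\pi_i(\sigma_i).
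\]
This is a domain wall family for $U^K$. Each factor $\pi_i(\sigma_i)$ depends on one label only, so by Lemma \ref{lma:cube} its anomaly is
\begin{equation}\label{eq:transfer}
\omega^K(k_0,\dots,k_{d+2})=\prod_a\omega(g_0^a,\dots,g_{d+2}^a).
\end{equation}
In other words, $\omega^K=\omega\circ\tau$.

Let $\sC$ be the simplicial group of Lemma \ref{lma:C} for $P=[K,K]$. Define $f:\sC_{d+1}\to\Gamma$ by
\[
f(k)=U^K(k),\qquad f\langle k_0,\dots,k_{d+1}\rangle=D^K(k_0,\dots,k_{d+1}).
\]
It is a homomorphism by (D1) and is admissible by (D2). The homomorphism $\chi_f$ is trivial on $P$ and equals $\omega^K$ on the symbols.

Let $Y$ be the union of $B\Alt$ and the $d$-skeleton of $BP$. Then $H_{d+2}(BP,Y)=H_{d+2}(X)$, and $\omega^K$ is trivial on $Y$. Every cycle $z\in\sC(Y)_{d+1}$ has a filler $y$ in the contractible group $\sC$. Lemmas \ref{lma:chi} and \ref{lma:C} give
\begin{equation}\label{eq:key}
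f(z)=\chi_f(y)=\omega^K(\bar y)=\omega\big(\tau h[z]\big)^{\pm1}.
\end{equation}

Finally, put $\sF=\sC(B\Alt)$, so that $B\sF\simeq X$. The elements of $f(\sF_{d+1})$ are products of operators $\pi_i(\sigma)$ and of operators $U(g)$ acting on single copies.

\begin{proof}[Proof of Theorem \ref{thm}(a)]
For each framed class $\alpha$, Lemma \ref{lma:X} provides a cycle $z\in\sF_{d+1}$ with $\tau h[z]=\alpha$. There are finitely many $\alpha$, so the words $f(z)$ contain at most $\ell$ factors $U(g)$, for some $\ell\ge1$ depending on $G$ and $d$ only. By (\ref{eq:key}), we have $f(z)=\omega(\alpha)^{\pm1}$ in every system with $L/r$ large enough.

Put $\delta=\|(1-\Pi_1)\psi\|$. Then $\|U(g)\psi-\psi\|\le2\delta$ for all $g$. Using (\ref{eq:perm}) and the triangle inequality, we get
\[
|\omega(\alpha)-1|=\|f(z)\psi^{\otimes n}-\psi^{\otimes n}\|\le2\ell\delta.
\]
The number $\omega(\alpha)$ is a $|G|$-th root of unity. If it is not $1$, the left side is at least $4/|G|$. So we can take $\varepsilon=4/(\ell|G|)^2$.
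\end{proof}

For $d=1$ all classes are framed, so (b) follows from (a). For $d\ge2$ we need more operators that fix the state. A cycle $c\in\sF_{d-1}$ describes closed strings along the one-dimensional edges of the partition. A filler of $c$ in $\sC$ cuts them into open strings that end at the junctions, and these need not fix the state. The next lemma, proved in the appendix, corrects them at their endpoints. It plays the role of the triviality of point defects in \cite{S}.

\begin{lemma}\label{lma:cut}
Let $d\ge2$, and let $\psi$ be a product vector with $U(g)\psi=\psi$ for all $g$. Let $c\in\sF_{d-1}$ be a cycle whose class in $\pi_{d-1}\sF$ has finite order, and let $t\in\sC_d$ be a filler of $c$. Then there are $V_j\in R_{I\setminus j}$, $j\in I$, such that the operators
\[
V_jV_{j+1}\,f(s_jt),\qquad j=0,\dots,d,
\]
fix $\psi^{\otimes n}$ for all large $n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm}(b)]
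Let $d\ge2$, and suppose that no constant $C$ works. Since $M_d(G)$ is finite, there are then a class $\alpha\in M_d(G)$ and a sequence of systems with $L/r\to\infty$, each having an invariant product vector $\psi$ and $\omega(\alpha)\ne1$.

Represent the attaching maps of Lemma \ref{lma:X} by cycles $c\in\sF_{d-1}$. Let $\sF'$ be obtained from $\sF$ by freely adjoining a filler $u_c$ of each $c$. By that lemma there is a cycle $z\in\sF'_{d+1}$ whose Hurewicz class comes from a class $\beta\in H_{d+2}(X)$ with $\tau\beta=\alpha$.

Choose fillers $t_c\in\sC_d$, and let $\iota:\sF'\to\sC$ be the identity on $\sF$, with $\iota(u_c)=t_c$. Its image lies in $\sC(Y)$, because $Y$ contains the $d$-skeleton. By naturality of the Hurewicz map and (\ref{eq:key}),
\begin{equation}\label{eq:val}
f(\iota z)=\omega(\alpha)^{\pm1}.
\end{equation}

Next we insert the corrections. Let $\sV^c$ be the simplicial {\it abelian} group freely generated by one cycle $v_c$ of degree $d$. Thus $B\sV^c=K(\ZZ,d+1)$, and $\sV^c_{d+1}$ has the basis $s_0v_c,\dots,s_dv_c$. Let $\sC'$ be the degreewise free product of $\sC$ and all the $\sV^c$. Then $B\sC'$ is a wedge of copies of $K(\ZZ,d+1)$. Since $d\ge2$, we have
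\[
\pi_{d+1}\sC'=\pi_{d+2}B\sC'=0.
\]

Let $V_j^c$ be given by Lemma \ref{lma:cut} for $t_c$, and extend $f$ to $f':\sC'_{d+1}\to\Gamma$ by
\[
f'(s_jv_c)=V_j^cV_{j+1}^c.
\]
This is well defined, because unitaries at different junctions commute. Modulo $R_i$ the right side is $V_i^c$ if $i\in\{j,j+1\}$ and $1$ otherwise. Likewise $\p_is_jv_c$ is $v_c$ if $i\in\{j,j+1\}$ and $1$ otherwise. So $f'$ is admissible.

Let $\iota':\sF'\to\sC'$ be the identity on $\sF$, with $\iota'(u_c)=v_ct_c$. The group $\sF'_{d+1}$ is generated by $\sF_{d+1}$ and the elements $s_ju_c$. By (\ref{eq:perm}) and Lemma \ref{lma:cut}, their images under $f'\iota'$ fix $\psi^{\otimes n}$. Hence the scalar $f'(\iota'z)$ equals $1$.

It remains to show that the corrections do not change this scalar. Let $y'\in\sC'_{d+2}$ be a filler of $\iota'z$, and let $\kappa:\sC'\to\sC$ be the retraction that kills all $v_c$. Then $\kappa y'$ is a filler of $\iota z$. The groups $\sV^c_{d+2}$ are generated by degenerate elements, so $\chi_{f'}=\chi_f\circ\kappa$ by Lemma \ref{lma:chi}. Therefore
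\[
1=f'(\iota'z)=\chi_{f'}(y')=\chi_f(\kappa y')=f(\iota z),
\]
which contradicts (\ref{eq:val}).
\end{proof}

\begin{corollary}
For $L/r$ large enough, the restriction of $[\omega]$ to $M_d(G)$ does not depend on the choice of $D$. In particular, for $d\le2$ the class $[\omega]$ depends only on $U$ and the partition.
\end{corollary}

\begin{proof}
Let $D$ and $D'$ be two families for $U$, with anomalies $\omega$ and $\omega'$. Let a bar denote complex conjugation in an on-site basis. Then $D\otimes\bar D'$ is a family for $U\otimes\bar U$ with anomaly $\omega/\omega'$. This symmetry fixes the product of on-site maximally entangled vectors, so Theorem \ref{thm}(b) applies.
\end{proof}

\begin{remark}
Part (b) covers the non-trivial anomaly of $\ZZ_2$ in $d=3$. Let $a$ generate $H^1(\ZZ_2,\ZZ_2)$, and let $x\in\pi_3^s(B\ZZ_2)$ be the class of $\mathbb{RP}^3$ with a framing. The group $\pi_4^s(B\ZZ_2)=\ZZ_2$ is generated by the Hopf map $\nu$ on the bottom cell \cite{Liu}. If $\eta x$ were this generator, there would be a stable map from $(S^1\vee S^3)\cup_{\nu+\eta}e^5$ to $B\ZZ_2$ pulling $Sq^4a=0$ back to the top class. So $\eta x=0$, and $x$ extends to $S^3\cup_\eta e^5$. Since $Sq^2a^3=a^5$, the top cell maps to the generator of $H_5(\ZZ_2)$.
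\end{remark}

\begin{remark}
We do not claim that $M_d(G)$ is optimal. For example, take $d=3$ and $G=\ZZ_2^2$, and let $a,b$ be a basis of $H^1(G,\ZZ_2)$. The non-trivial anomaly $(-1)^{Sq^2Sq^1(ab)}$ vanishes on $M_3(G)$, so Theorem \ref{thm} does not apply to it. Some restriction is expected in high dimensions, where there are non-zero cohomology classes that vanish on all manifolds \cite{STZ}.
\end{remark}

\subsection{Example}\label{ssec:example}

Let $\mu$ be a normalized homogeneous $(d+2)$-cocycle, extended multiplicatively to chains of tuples in $G$. We check that the boundary symmetry built from $\mu$ \cite{CGLW,EN} has anomaly $\mu$.

Let $\Lambda$ be the vertex set of a triangulated closed oriented $d$-manifold, with the graph metric and with $\mathbb C[G]$ at each vertex. The partition defines a simplicial map to the boundary of a $(d+1)$-simplex. We assume that this map has degree one, as it does for the standard partition of the sphere. Order the vertices so that the index of the region is non-decreasing. A configuration $x\in G^\Lambda$ maps the fundamental cycle to a $d$-cycle $[x]$ of tuples. The symmetry is
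\[
U(g)|x\rangle=\mu(1,g,[gx])\,|gx\rangle,
\]
where $(1,g,[gx])$ means that $1$ and $g$ are prepended to each tuple.

For $\bg\in G^I$, let $\bg x$ be obtained by multiplying $x$ by $g_i$ in $A_i$. For the constant configuration $x=1$, the degree condition gives $[\bg1]=\p(g_0,\dots,g_{d+1})$ in normalized chains. Let $b(\bg,x)$ be the standard prism chain with boundary $[\bg x]-[\bg1]$, with the entries from $\bg1$ placed first in each tuple. Define
\begin{equation}\label{eq:Dex}
D(\bg)|x\rangle=\mu(1,g_0,\dots,g_{d+1})\;\mu\big(1,b(\bg,x)\big)\,|\bg x\rangle.
\end{equation}

The chain $w=b(\bg,x)+(g_0,\dots,g_{d+1})$ depends equivariantly on $\bg$, and $\p w=[\bg x]$. The cocycle identity on $(1,g,gw)$ reads $\mu(1,gw)=\mu(1,w)\,\mu(1,g,g\,\p w)$. Also $D(1,\dots,1)=1$, since all the tuples involved are degenerate. This proves (D1).

Apart from its first factor, $D(\bg)$ consists of on-site shifts and one diagonal gate for each $d$-simplex. Each of these depends only on the labels of the regions it meets, of which there are at most $d+1$. So (D2) holds with $r=1$, and only the first factor of (\ref{eq:Dex}) contributes to $\Delta$. The terms with non-injective $\theta_S$ are degenerate. The injective $\theta_S$ are the maps omitting one index $j$, and they have $|I\setminus S|=j$. Hence
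\begin{equation}\label{eq:ex}
\omega(g_0,\dots,g_{d+2})=\mu\big(1,\p(g_0,\dots,g_{d+2})\big)=\mu(g_0,\dots,g_{d+2}).
\end{equation}

For these symmetries, the first half of the conjecture holds with no restriction on the class.

\begin{prop}
If $[\mu]\ne0$, then no separable state is strongly symmetric under the above $U$.
\end{prop}

\begin{proof}
Suppose that $U(g)\psi=\lambda(g)\psi$ for a product vector $\psi$. Then $|\psi(gx)|=|\psi(x)|$, so the support of each $\psi_i$ is $G$-invariant. Fix $x$ with $\psi(x)\ne0$ and put
\[
\zeta(\bg)=\lambda(g_0)^{-1}\langle\psi|D(\bg)|x\rangle.
\]
This function is nowhere zero, and it is $G$-invariant by (D1). It therefore defines a homomorphism from the free abelian group $\ZZ[G^I]_G$ to $\mathbb C^\times$.

By (\ref{eq:Dex}), $\zeta(\bg)$ is $\mu(1,g_0,\dots,g_{d+1})$ times factors each of which is independent of some $g_i$. So (\ref{eq:ex}) gives $\mu=\zeta\circ e$, with $e$ as in (\ref{eq:e}). The cocycle $e$ induces a homomorphism from the finite group $H_{d+2}(G)$ to $\ZZ[G^I]_G$, which must vanish. Thus $\mu$ is trivial on all cycles, and $[\mu]=0$.
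\end{proof}

\appendix
\numberwithin{equation}{section}

\section{Proof of Lemma \ref{lma:cut}}\label{app}

We first combine the open strings so that they all start at the junction $N_0$. We then show that a tensor power of these strings can be corrected, and deduce a correction for a single copy.

For $x\in\sC_d$ and $j=1,\dots,d+1$ put
\[
T_j(x)=(s_0x)(s_1x)^{-1}(s_2x)\cdots(s_{j-1}x)^{(-1)^{j-1}}.
\]

\begin{lemma}\label{lma:A1}
Suppose that $x,x'\in\sC_d$ have the same faces. Then there are $E_0\in R_{I\setminus0}$ and $E_j\in R_{I\setminus j}$ such that
\[
f(T_j(x))=E_0E_j\,f(T_j(x')),\qquad j=1,\dots,d+1.
\]
\end{lemma}

\begin{proof}
The element $\p_is_lx$ equals $x$ if $i\in\{l,l+1\}$, and is otherwise a degeneracy of a face of $x$. For $0<i<j$ the two occurrences of $x$ in $\p_iT_j(x)$ are adjacent and cancel, and for $i>j$ there are none. So for $i\ne0,j$ the element $\p_iT_j(x)$ depends only on the faces of $x$. Also, $\p_0T_j(x)$ is $x$ times an element that depends only on these faces.

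Put $B_j=f\big(T_j(x)T_j(x')^{-1}\big)$. By admissibility, $B_j\in R_i$ for $i\ne0,j$. The face $\p_0$ of the argument is $xx'^{-1}$, so the class of $B_j$ modulo $R_0$ does not depend on $j$. Choosing $j'\ne0,j$, we have $B_{j'}\in R_j$, and hence $B_j\in R_0R_j$.

It follows that $B_j$ is supported in $N_0\cup N_j$, for a sufficiently large constant $R$. Its range is bounded while the distance between these junctions tends to infinity. So conjugation by $B_j$ preserves the algebra of each junction, and $B_j$ is a product of a unitary on $N_0$ and a unitary on $N_j$. The second factor lies in $R_0$. The first factors for different $j$ therefore differ by elements of $R_0\cap R_{I\setminus0}=\CZ$, and we absorb these scalars into the second factors.
\end{proof}

Choose $n$ so that $t$ is a word in elements and symbols from $G\wr S_n$. Put
\[
\Psi=\psi^{\otimes n},\qquad\phi_j=f(T_j(t))\,\Psi.
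\]

\begin{lemma}\label{lma:A2}
There are integers $M\ge m\ge1$ and elements $E_j\in R_{I\setminus j}$, $j\in I$, such that
\begin{equation}\label{eq:power}
\phi_j^{\otimes m}\otimes\Psi^{\otimes(M-m)}=E_0E_j\,\Psi^{\otimes M},\qquad j=1,\dots,d+1.
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the order of $[c]$. Let $t^{(1)},\dots,t^{(m)}$ be conjugates of $t$ by even permutations that move the first $n$ copies to $m$ consecutive disjoint blocks of $n$ copies. Put $x=t^{(1)}\cdots t^{(m)}$. It is a filler of a product of $m$ conjugates of $c$.

Since $\pi_0\sF=\pi_1X$ is trivial, conjugation by $\sF_0=P$ acts trivially on $\pi_{d-1}\sF$. So this product represents $m[c]=0$ and has a filler $x'\in\sF_d$. The operators $f(T_j(x'))$ fix the tensor powers of $\psi$. Operators on different blocks commute, so $f(T_j(x))=f(T_j(t))^{\otimes m}$. Now apply Lemma \ref{lma:A1}, and take $M$ large enough to include all the copies that occur.
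\end{proof}

We will use the following standard fact (see e.g.\ \cite{Procesi}). Let $(a_s)$ and $(b_s)$ be families of matrices of the same size. If every word in the $a_s$ and their adjoints has the same trace as the corresponding word in the $b_s$, then a single unitary conjugates each $b_s$ to $a_s$.

\begin{lemma}\label{lma:A3}
There are $V_0\in R_{I\setminus0}$ and $Z_j\in R_{I\setminus j}$ such that $Z_jV_0\,\phi_j=\Psi$ for $j=1,\dots,d+1$.
\end{lemma}

\begin{proof}
Choose $R$ so that each $E_j$ in (\ref{eq:power}) is supported in $N_j$. We argue separately in each system of the sequence, far enough along that (\ref{eq:power}) holds and the junctions are disjoint.

For an operator $O$ on $n$ copies, supported outside $N_0\cup N_j$, define operators on $N_0$ by
\[
a_{j,O}=\tr_{\Lambda\setminus N_0}\big(O|\Psi\rangle\langle\Psi|\big),\qquad
b_{j,O}=\tr_{\Lambda\setminus N_0}\big(O|\phi_j\rangle\langle\phi_j|\big).
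\]
Their adjoints are obtained by replacing $O$ with $O^*$. Put $a=a_{j,1}$, which does not depend on $j$. Pass to density matrices in (\ref{eq:power}), insert $O$ in the first block, and trace out $\Lambda\setminus N_0$. The unitary $E_j$ drops out, and we obtain
\begin{equation}\label{eq:ab}
b_{j,O}\otimes b_{j,1}^{\otimes(m-1)}\otimes a^{\otimes(M-m)}=E_0\big(a_{j,O}\otimes a^{\otimes(M-1)}\big)E_0^*.
\end{equation}

For $O=1$ the right side does not depend on $j$, so neither does the density matrix $b=b_{j,1}$. Taking traces of powers gives $(\tr b^k)^m=(\tr a^k)^m$. Both traces are positive, so $\tr b^k=\tr a^k$ for all $k\ge1$.

Now multiply $k$ equations (\ref{eq:ab}), with arbitrary pairs $(j_1,O_1),\dots,(j_k,O_k)$, and take the trace. It is essential here that $E_0$ is the same for all $j$. After cancelling $(\tr a^k)^{M-1}$ we get
\[
\tr(b_{j_1,O_1}\cdots b_{j_k,O_k})=\tr(a_{j_1,O_1}\cdots a_{j_k,O_k}).
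\]
Hence there is a unitary $V_0$ on $N_0$ with $V_0b_{j,O}V_0^*=a_{j,O}$ for all $j$ and $O$. This says that $V_0\phi_j$ and $\Psi$ have the same reduced state on $\Lambda\setminus N_j$. By uniqueness of purifications, they are related by a unitary $Z_j$ on $N_j$.
\end{proof}

It remains to return to the original strings. Write $W_l=f(s_lt)$ and $T_j=f(T_j(t))$, with $T_0=1$. Take $V_0$ from Lemma \ref{lma:A3}. For $V_j\in R_{I\setminus j}$, $j\ge1$, still to be chosen, put
\[
\hat W_l=V_lV_{l+1}W_l,\qquad \hat T_j=\hat W_0\hat W_1^{-1}\hat W_2\cdots\hat W_{j-1}^{(-1)^{j-1}}.
\]
Since $\p_ls_{l-1}t=\p_ls_lt$, we have $W_{l-1}W_l^{-1}\in R_l$. By (\ref{eq:comm}) this element commutes with $V_l$. The $V_l$ also commute with each other. Induction on $j$ then gives
\[
\hat T_j=V_0\,T_{j-1}V_jW_{j-1}\quad(j\text{ odd}),\qquad
\hat T_j=V_0\,T_jV_j^{-1}\quad(j\text{ even}).
\]
In both cases $\hat T_j(V_0T_j)^{-1}$ is a conjugate of $V_j^{\pm1}$ by an element that is already fixed. The subgroup $R_{I\setminus j}$ is normal, so we can choose $V_j$ such that $\hat T_j=Z_jV_0T_j$. By Lemma \ref{lma:A3} every $\hat T_j$ then fixes $\Psi$. Hence so does every $\hat W_l$, which proves Lemma \ref{lma:cut}.

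\end{document}
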